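# A short deterministic proof that expectational certificates are quadratically tight

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gavinsky, Jain, Klauck, Kundu, Lee, Santha, Sanyal and Vihrovs proved that $\mathrm{EC}(f)\le \mathrm{R}_0(f)=O(\mathrm{EC}(f)^2)$ for every total Boolean function $f$. Here $\mathrm{EC}$ is expectational certificate complexity and $\mathrm{R}_0$ is zero-error randomized query complexity. We prove the upper bound with one greedy algorithm and a two-line count, using no probability. The proof gives the stronger bound $\mathrm{D}(f)\le \mathrm{EC}(f)^2$ for deterministic query complexity, with the optimal constant.

## 1. Introduction

Let $f:\{0,1\}^n\to\{0,1\}$. The deterministic query complexity $\mathrm{D}(f)$ is the least depth of a decision tree computing $f$. A zero-error algorithm is a probability distribution on decision trees that compute $f$. Its cost is the largest, over inputs, of the expected number of queries, and $\mathrm{R}_0(f)$ is the least possible cost. Clearly $\mathrm{R}_0(f)\le\mathrm{D}(f)$.

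A *weight scheme* for $f$ assigns to each input $x$ a vector $w_x\in\mathbb{R}_{\ge0}^n$ such that

$$
\sum_{i:\,x_i\ne y_i} w_x(i)\,w_y(i)\ \ge\ 1\qquad\text{whenever } f(x)\ne f(y). \tag{1}
$$

The *expectational certificate complexity* $\mathrm{EC}(f)$ is the minimum of $\max_x\sum_i w_x(i)$ over weight schemes with all entries in $[0,1]$.

### Previous results

The main theorem of Gavinsky et al. [1, Theorem 1] states that every total $f$ satisfies

$$
\mathrm{EC}(f)\le \mathrm{R}_0(f)\le O(\mathrm{EC}(f)^2). \tag{2}
$$

Their proof randomizes the classical argument [2, 3, 4] for $\mathrm{D}(f)\le \mathrm{C}^0(f)\,\mathrm{C}^1(f)$, where $\mathrm{C}^b$ is $b$-certificate complexity. It constructs two algorithms with one-sided error, estimates their success probabilities, and combines them.

Chakraborty et al. [5] observed that the argument of [1] also gives $\mathrm{R}_0(f)=O(\mathrm{CG}^{\mathrm{priv}}(f))$, where $\mathrm{CG}^{\mathrm{priv}}$ is private-coin certificate game complexity. I know of no essentially different proof of (2).

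For deterministic algorithms, the best earlier bound I know in terms of $\mathrm{EC}$ is cubic. It follows from $\mathrm{D}(f)\le\mathrm{bs}(f)^3$ [6] and $\mathrm{bs}(f)\le\mathrm{EC}(f)$ [1], where $\mathrm{bs}$ is block sensitivity.

### What is new

We give a simpler proof of (2), in the following stronger form.

**Theorem 1.** *For every total Boolean function $f$,*

$$
\mathrm{EC}(f)\ \le\ \mathrm{R}_0(f)\ \le\ \mathrm{D}(f)\ \le\ \mathrm{EC}(f)^2 .
$$

The last inequality and its proof are, to my knowledge, new. The first inequality is the easy half of (2), and we include the usual argument for it. Section 2 is the whole proof and relies on no outside result.

## 2. Proof of Theorem 1

If $f$ is constant, all four quantities are $0$. Assume from now on that $f$ is not constant.

### The upper bound

Fix any weight scheme, and put $W_b=\max_{x\in f^{-1}(b)}\sum_i w_x(i)$ for $b\in\{0,1\}$. We prove

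$$
\mathrm{D}(f)\le W_0W_1. \tag{3}
$$

For an optimal scheme this gives $\mathrm{D}(f)\le\mathrm{EC}(f)^2$.

Call an input *consistent* if it agrees with all the answers received so far.

> **Algorithm.** Give each variable an empty cup of capacity $1$. While there are both a consistent $0$-input and a consistent $1$-input, do the following round.
>
> 1. Choose a consistent $1$-input $y$.
> 2. Pour water into the cup of each unqueried variable $i$ at rate $w_y(i)$, until one of these cups is full.
> 3. Query one unqueried variable whose cup is full.
>
> Then output the common value of $f$ on the consistent inputs.

All choices are made lexicographically. Cups are never emptied, and step 2 takes time $0$ if an unqueried variable already has a full cup.

Let $z$ be any $0$-input that is consistent at the start of a round. Then $y$ and $z$ differ only in unqueried positions, so (1) gives

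$$
\sum_{i\text{ unqueried}} w_z(i)\,w_y(i)\ \ge\ 1. \tag{4}
$$

In particular, some pouring rate is positive, so step 2 ends. Each round queries a new variable, so the algorithm halts. Its output is correct because the true input is always consistent.

Now consider any run. Let $q$ be the number of queries, $T$ the total pouring time, and $a_i\in[0,1]$ the final level of cup $i$. Every queried variable has a full cup, and water is poured at total rate at most $W_1$. Hence

$$
q\ \le\ \sum_i a_i\ \le\ W_1T.
$$

Let $z$ be a $0$-input that is consistent at the start of the *last* round. It is then consistent at the start of every round. By (4), the sum of the cup levels weighted by $w_z$ grows at rate at least $1$ throughout the pouring. Hence

$$
T\ \le\ \sum_i w_z(i)\,a_i\ \le\ W_0 .
$$

Thus $q\le W_0W_1$, which proves (3).

### The lower bound

For each input $x$, some decision tree computing $f$ makes at most $\mathrm{R}_0(f)$ queries on $x$. Let $S_x$ be the set of positions it queries. Every string that agrees with $x$ on $S_x$ has value $f(x)$.

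If $f(x)\ne f(y)$, then $x$ and $y$ differ somewhere in $S_x\cap S_y$. Otherwise one string would agree with $x$ on $S_x$ and with $y$ on $S_y$, and would have both values. So the indicator vectors of the sets $S_x$ satisfy (1), and $\mathrm{EC}(f)\le\mathrm{R}_0(f)$. ∎

## 3. Comparison with the earlier proof

The proof of the upper bound in [1] has four stages.

1. It samples queries in proportion to $w_y$, for a consistent $1$-input $y$, and cuts the run off after a fixed number of steps.
2. It defines random variables that record progress, with separate cases for repeated queries and for steps after termination.
3. It bounds the expected total progress from above and below, and deduces a bound on the one-sided error.
4. It repeats this with $0$ and $1$ exchanged, and applies the argument for $\mathsf{ZPP}=\mathsf{RP}\cap\mathsf{coRP}$.

Accumulating the weights, instead of sampling from them, makes the progress inequality hold on every run. This removes the cutoff, the random variables and the error estimate. No stopping-time argument is needed in their place.

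It also removes the second algorithm. The expectation argument measures progress against a $0$-input fixed in advance, namely the true input, so it shows progress only on $0$-inputs. Our $z$ is chosen after the run and need not be the true input. One count therefore handles both outputs.

Two ideas are kept from [1]: following the weights of a consistent $1$-input, and measuring progress with the weights of a $0$-input. Raising levels until a constraint becomes tight is the primal–dual idea of Bar-Yehuda and Even [7]. Related rules were used to evaluate functions with priced variables by Charikar et al. [8] and by Cicalese and Laber [9].

## 4. Sharpness and an extension

**The constant is optimal.** Let $f$ be the AND of $k$ ORs on disjoint sets of $k$ variables. Every input has a certificate of size $k$: either an all-zero block, or a $1$ in each block. The indicator vectors of these certificates show that $\mathrm{EC}(f)\le k$.

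The multilinear polynomial of $f$ is $\prod_{j=1}^k\bigl(1-\prod_{i=1}^k(1-x_{ji})\bigr)$, which has degree $k^2$. A tree of depth $d$ computes a polynomial of degree at most $d$, so $\mathrm{D}(f)=k^2$. Hence $\mathrm{D}(f)=\mathrm{EC}(f)^2$ for this function.

**Partial functions and certificate games.** The proof of (3) uses neither the totality of $f$ nor the condition $w_x(i)\le1$. So (3) holds for every weight scheme of a partial function, where "input" means an element of the domain.

The measure $\mathrm{CG}^{\mathrm{priv}}(f)$ of [5] is the least $K$ for which there are probability distributions $p_x$ on $\{1,\dots,n\}$ satisfying

$$
\sum_{i:\,x_i\ne y_i}p_x(i)\,p_y(i)\ge 1/K\qquad\text{whenever } f(x)\ne f(y).
$$

The vectors $w_x=\sqrt K\,p_x$ form a weight scheme with $W_0=W_1=\sqrt K$. So (3) strengthens the bound $\mathrm{R}_0(f)=O(\mathrm{CG}^{\mathrm{priv}}(f))$ as follows.

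**Corollary 2.** *For every nonconstant, possibly partial, Boolean function $f$, we have $\mathrm{D}(f)\le\mathrm{CG}^{\mathrm{priv}}(f)$.*

## Appendix. The theorem on product distributions

The second part of [1] proves an independent result about product distributions. Its proof can also be shortened. The ideas below are those of [1]. We only remove the early stopping, and with it the case analysis.

Let $f$ be total and nonconstant, and let $\epsilon\in[0,1/2)$. We use the following notation.

- $k=\mathrm{bs}(f)$ is the largest number of disjoint sets of positions such that, at some single input, flipping any one of the sets changes $f$.
- An *$\epsilon$-error $b$-certificate* under a distribution $\eta$ is a partial assignment $A$ of positive probability with $\Pr_\eta[f(x)\ne b\mid x\text{ agrees with }A]\le\epsilon$.
- $c=\mathrm{corr}^{\times}_{\min,\epsilon}(f)$ is the least number such that every product distribution has such a certificate, for some $b$, fixing at most $c$ positions.

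**Theorem 3** ([1, Theorem 2]). *For every product distribution $\mu$, some decision tree of depth at most $4kc$ computes $f$ with error at most $4\epsilon$ under $\mu$.*

*Proof.* Run $4k$ rounds. In round $t$, let $\eta_t$ be $\mu$ conditioned on the answers so far. (If these have probability zero, stop and output anything.) Since $\eta_t$ is a product distribution, it has an $\epsilon$-error $b_t$-certificate $A_t$ of size at most $c$, for some $b_t$. Queried variables are constant under $\eta_t$, so we may assume that $A_t$ fixes only unqueried positions. Query these positions. After the last round, output a majority value of $b_1,\dots,b_{4k}$.

Let $x\sim\mu$, and let $x^t$ be $x$ overwritten by $A_t$. Given the answers before round $t$, independence of the coordinates shows that $x^t$ has distribution $\eta_t$ conditioned on $A_t$. So the number $N$ of rounds with $f(x^t)\ne b_t$ satisfies $\mathbb{E}N\le4k\epsilon$.

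The assignments $A_t$ fix disjoint sets of positions, so $f(x^t)\ne f(x)$ in at most $k$ rounds. If the output is wrong, then $b_t\ne f(x)$ in at least $2k$ rounds, and therefore $N\ge k$. By Markov's inequality, this has probability at most $4\epsilon$. ∎
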